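\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\newtheorem*{unremarks}{Remarks}

\def\ee{\varepsilon}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\T{{\mathcal T}}
\def\TT{{\bf T}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\begin{center}
{\large \bf A Short Proof of Quenched Regularity for Percolation on Galton-Watson Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $g(\TT,p)$ be the probability that Bernoulli-$p$ percolation joins the
root of a Galton-Watson tree $\TT$ to infinity. Michelen, Pemantle and
Rosenberg proved that, almost surely, $g(\TT,\cdot)$ is smooth above $p_c$
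and, under moment conditions, has a $k$th-order expansion at $p_c$ with
martingale limits as coefficients and is $C^k$ from the right there. We give
a short, self-contained proof of all three statements by studying one
martingale of functions, the survival probability given the first $n$
generations. At criticality the proof uses $k+1$ moments of the offspring
distribution, in place of $2k+1+\beta$ for the expansion and $2k^2+3+\beta$
for the derivatives.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\TT$ be a Galton-Watson tree whose offspring variable $Z$ has generating
function $\phi$ and mean $\mu\in(1,\infty]$. Write $Z_n$ for the size of
generation $n$ and, when $\mu<\infty$, put $W:=\lim Z_n/\mu^n$. Open the edges
of a tree $T$ independently with probability $p$, and let $g(T,p)$ be the
probability that the cluster of the root is infinite. The random function
$g(\TT,\cdot)$ is the {\em quenched} survival function, and its mean
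$g(p):=\E\,g(\TT,p)$ is the {\em annealed} one. By a theorem of
Lyons~\cite{lyons90}, almost every infinite $\TT$ has critical parameter
$p_c:=1/\mu$.

The annealed function solves a scalar equation, from which its regularity can
be read off. The quenched function depends on the whole tree. Its regularity
is the subject of the main theorem of Michelen, Pemantle and
Rosenberg~\cite[Theorem~1.2]{MPR}, whose proof has three stages. The expansion
at $p_c$ comes from Bonferroni inequalities and the Doob decompositions of a
doubly indexed family of subtree counts. Smoothness above $p_c$ comes from
Russo-type formulas indexed by collapsed trees. Continuity of the derivatives
at $p_c$ combines these two with a bound on how fast derivatives can blow up.

Georgakopoulos and Panagiotis~\cite{GP} later showed that $g(\TT,\cdot)$ is
almost surely analytic on $(p_c,1]$. Quenched limit theorems for the cluster
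at $p=p_c$ were obtained by Michelen~\cite{michelen} and by Archer and
Vogel~\cite{AV}. For the higher order behavior as $p\downarrow p_c$, we know
of no proof other than the original one.

We prove the theorem of~\cite{MPR} in the following stronger form. The numbers
$r_j=g^{(j)}(p_c^+)/j!$ are computed in~\eqref{eq:r}, and the martingales
$M_n^{(j)}$, which are those of~\cite[Theorem~3.1]{MPR}, are written out
in~\eqref{eq:M}.

\begin{thm}[main results] \label{th:main}
~
\begin{enumerate}[(i)]
\item Almost surely, $g(\TT,\cdot)$ is real analytic, and hence smooth, on
$(p_c,1)$.
\item Let $k\geq1$ and suppose $\E Z^{k+1}<\infty$. For $1\leq j\leq k$, the
sequence $M_n^{(j)}$ is a martingale converging almost surely and in $L^1$ to
a limit $M^{(j)}$, and almost surely
$$g(\TT,p_c+\ee)=\sum_{j=1}^k M^{(j)}\ee^j+o(\ee^k)\qquad
\text{as }\ee\downarrow0 .$$
Moreover $M^{(1)}=r_1W$ and $\E M^{(j)}=r_j$.
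\item Under the same hypothesis, $g(\TT,\cdot)$ is almost surely $C^k$ from
the right at $p_c$, with $g^{(j)}(\TT,p)\to j!\,M^{(j)}$ as $p\downarrow p_c$
for $1\leq j\leq k$.
\end{enumerate}
\end{thm}

\begin{unremarks}
In~\cite{MPR}, part~(ii) assumes $\E Z^{2k+1+\beta}<\infty$ and part~(iii)
assumes $\E Z^{2k^2+3+\beta}<\infty$ for some $\beta>0$. Among laws of finite
variance, our hypothesis is necessary even for the annealed function to be
$C^k$ at $p_c$; see the end of Section~\ref{ss:annealed}. Part~(i) needs no
moments, and the assumption $\P[Z=0]=0$ of~\cite{MPR} is never used. When $Z$
has an exponential moment, the proof of~(i) also gives analyticity at $p_c$
itself (Corollary~\ref{cor:endpoint}), which is the endpoint case
of~\cite[Question~3]{MPR}.
\end{unremarks}

Everything is deduced from the martingale $G_n(p)$, the conditional
probability of survival given the first $n$ generations of $\TT$. The variable
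$M_n^{(j)}$ is just the $j$th Taylor coefficient of $G_n$ at $p_c$, so
parts~(ii) and~(iii) both follow once $G_n$ converges in $C^k$ near $p_c$. The
increments of $G_n$ decay at a fixed exponential rate, while derivatives grow
at an exponential rate that can be made as small as we please by staying close
to $p_c$. Interpolating between these two facts gives the convergence. For
part~(i), the variance of $G_n$ at complex $p$ satisfies a scalar recursion
that keeps it bounded.

Several ingredients are borrowed. The martingale $G_n$ appears
in~\cite[Section~3]{MPR-invasion}, where it is shown to be exponentially close
to $g(\TT,p)$ for each fixed $p<\sqrt{p_c}$; Lemma~\ref{lem:small} is a
variant of that estimate. The inclusion-exclusion formula behind
Lemma~\ref{lem:coeff} is the starting point of~\cite[Section~3]{MPR}.
Differentiating a sum over clusters term by term is a standard device in
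percolation~\cite{grimmett}, and Lemma~\ref{lem:interp} is an elementary
inequality of Gagliardo-Nirenberg type~\cite{nirenberg}. Obtaining an analytic
limit from moment bounds on a martingale at complex parameters is an idea
familiar from Biggins~\cite{biggins}. The conclusion of part~(i) is due
to~\cite{GP}. Our proofs rely only on textbook facts.

Section~\ref{sec:prelim} contains the interpolation inequality, the
construction of $G_n$, and the annealed results. Parts~(ii) and~(iii) are
proved in Section~\ref{sec:critical} and part~(i) in Section~\ref{sec:super};
these two sections can be read in either order. Section~\ref{sec:open} poses
two questions.

\section{Preliminaries and the annealed survival function} \label{sec:prelim}

\subsection{An interpolation inequality}

For a function $h$ on a compact interval or rectangle, $\norm{h}_{C^m}$ is the
largest of the supremum norms of $\partial^\alpha h$ over $|\alpha|\leq m$.
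Derivatives on the boundary are one-sided.

\begin{lem} \label{lem:interp}
Let $Q=[a,b]\times[0,1]$ with $0<b-a\leq1$. There is a constant $C=C(k)$ such
that, for all $h\in C^{k+1}(Q)$ and $0<\delta\leq(b-a)/2$,
$$\norm{h}_{C^k}\leq C\Big(\delta\,\norm{h}_{C^{k+1}}
 +\delta^{-k-2}\int_Q|h|\Big).$$
\end{lem}

\begin{proof}
Any $z\in Q$ is a corner of a square $R\subseteq Q$ of side $\delta$. The
Taylor polynomial $P$ of $h$ at $z$ of degree $k$ satisfies
$|h-P|\leq C\delta^{k+1}\norm{h}_{C^{k+1}}$ on $R$. All norms on polynomials
of degree at most $k$ are equivalent. Rescaling $R$ to the unit square
therefore gives, for $|\alpha|\leq k$,
$$\delta^{|\alpha|}|\partial^\alpha h(z)|
=\delta^{|\alpha|}|\partial^\alpha P(z)|
\leq C\delta^{-2}\int_R|P|
\leq C'\Big(\delta^{-2}\int_Q|h|+\delta^{k+1}\norm{h}_{C^{k+1}}\Big).$$
Divide by $\delta^{|\alpha|}\geq\delta^k$.
\end{proof}

\subsection{Galton-Watson trees and marked percolation} \label{ss:marked}

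For a locally finite rooted tree $T$, let $T_n$ be its set of vertices at
depth $n$ and $T(v)$ the subtree rooted at $v$. Let $\T_n$ be the
$\sigma$-field generated by $\TT$ up to depth $n$. It has countably many
atoms. Thus, if $h$ is a $\T_{n+1}$-measurable random function with
$\E\norm{h}_{C^m}<\infty$, then $\E[h\mid\T_n]$ is a countable convex
combination converging absolutely in $C^m$. In particular it may be
differentiated term by term, and
$\E\norm{\E[h\mid\T_n]}_{C^m}\leq\E\norm{h}_{C^m}$.

Under the joint law of tree and percolation, the cluster of the root is a
Galton-Watson tree with generating function $z\mapsto\phi(1-p+pz)$ and mean
$p\mu$. The extinction criterion~\cite[Chapter~I]{athreya-ney} gives
$g(p_c)=0$, $0<g(p)<1$ for $p\in(p_c,1)$, and
\begin{equation} \label{eq:fixed}
1-g(p)=\phi\big(1-p\,g(p)\big).
\end{equation}

Now {\em mark} each vertex of $T_n$ with probability $x$, independently of
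each other and of the percolation. Let $F_n(T;p,x)$ be the probability that an
open path joins the root to a marked vertex. This is a polynomial in $(p,x)$.
Splitting at the root gives the polynomial identities
\begin{equation} \label{eq:rec}
F_0(T;p,x)=x,\qquad
1-F_{n+1}(T;p,x)=\prod_{v\in T_1}\big(1-p\,F_n(T(v);p,x)\big).
\end{equation}
We omit the tree from the notation when it is $\TT$.

Given $\T_n$, the vertices of $\TT_n$ have infinite open lines of descent
independently, each with probability $g(p)$. Treating these vertices as the
marked ones shows that
\begin{equation} \label{eq:G}
G_n(p):=F_n\big(p,g(p)\big)=\E\big[g(\TT,p)\mid\T_n\big].
\end{equation}
So $G_n(p)$ is a martingale with $G_0=g$. The next lemma identifies its limit
for all $p$ at once.

\begin{lem} \label{lem:identify}
Almost surely, $g(\TT,p_c)=0$ and the following holds. If some subsequence of
$(G_n)$ converges pointwise on an open interval $J\subseteq(p_c,1)$ to a
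continuous function $h$, then $g(\TT,\cdot)=h$ on $J$.
\end{lem}

\begin{proof}
The nonnegative variable $g(\TT,p_c)$ has mean zero. By L\'evy's upward
theorem, almost surely $G_n(p)\to g(\TT,p)$ for every rational $p$. Then the
nondecreasing function $g(\TT,\cdot)$ agrees with the continuous function $h$
on a dense subset of $J$, hence on all of $J$.
\end{proof}

\subsection{Regularity of the annealed function} \label{ss:annealed}

\begin{pr} \label{pr:annealed}
~
\begin{enumerate}[(a)]
\item Near each $p\in(p_c,1)$, the function $g$ extends to a holomorphic
solution of~\eqref{eq:fixed}. If $Z$ has an exponential moment, the same is
true near $p_c$ of the restriction of $g$ to $[p_c,1)$.
\item If $\E Z^{k+1}<\infty$, where $k\geq1$, then $g$ is $C^k$ on $[p_c,1)$.
\end{enumerate}
\end{pr}

\begin{proof}
Define
\begin{equation} \label{eq:psi}
\psi(s):=\frac{1-\phi(1-s)}{s}=\sum_{n\geq0}\P[Z>n]\,(1-s)^n .
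\end{equation}
This function is holomorphic for $|1-s|<1$. It has $\psi(0^+)=\mu$, and
$\psi'<0$ on $(0,1]$ because $\P[Z>1]>0$. For $p>p_c$,
equation~\eqref{eq:fixed} says that $\psi(pg(p))=1/p$, that is,
$$g(p)=p^{-1}\,\psi^{-1}(1/p).$$
When $\mu<\infty$, this formula also holds at $p_c$. If $\E Z^{k+1}<\infty$,
then $\sum_n n^k\,\P[Z>n]<\infty$, so $\psi$ is $C^k$ on $[0,1]$, with
$\psi'(0)=-\phi''(1)/2<0$. If $Z$ has an exponential moment, then $\psi$ is
also holomorphic near $0$. Each claim now follows from the inverse function
theorem.
\end{proof}

Suppose $\E Z^{k+1}<\infty$. For $d\leq k$, let $r_{j,d}$ be the coefficient of
$\ee^d$ in the expansion of $g(p_c+\ee)^j$, and put $r_d:=r_{1,d}$. Since
$g(p_c)=0$, we have $r_{j,d}=0$ for $d<j$. Substitute
$$\psi(s)=\sum_{j=0}^k\frac{(-1)^j\phi^{(j+1)}(1)}{(j+1)!}\,s^j+o(s^k)$$
into $p\,\psi(pg(p))=1$ with $p=p_c+\ee$, and compare coefficients of $\ee^i$.
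For $1\leq i\leq k$ this gives
\begin{equation} \label{eq:r}
r_i=\frac{2}{p_c^2\phi''(1)}
\sum_{\substack{0\leq j\leq d\leq i\\ (j,d)\neq(1,i)}}
\frac{(-1)^j\phi^{(j+1)}(1)}{(j+1)!}\binom{j+1}{i-d}\,p_c^{\,j+1-i+d}\,r_{j,d}.
\end{equation}
The right side involves only $r_1,\dots,r_{i-1}$. This is the recursion
of~\cite[Proposition~2.6]{MPR}, and it starts from $r_1=2/(p_c^3\phi''(1))$.

\begin{unremark}
Part~(b) has a converse when $\E Z^2<\infty$. If $g$ is $C^k$ on $[p_c,1)$,
then $s=pg(p)$ has a $C^k$ inverse $p(s)$ near $s=0$, because $r_1>0$. So
$\psi(s)=1/p(s)$ has a bounded $k$th derivative near $0$, and monotone
convergence in~\eqref{eq:psi} gives $\E Z^{k+1}<\infty$.
\end{unremark}

\section{Proof of parts (ii) and (iii): the critical point} \label{sec:critical}

Throughout this section $k\geq1$ and $\E Z^{k+1}<\infty$. Constants $C$ may
change from line to line, but they are deterministic and do not depend on $n$.
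Both parts will follow from one estimate.

\begin{thm} \label{th:Ck}
There are $b\in(p_c,1)$ and $\lambda>1$ such that
$\E\norm{G_{n+1}-G_n}_{C^k[p_c,b]}\leq C\lambda^{-n}$ for all $n$.
\end{thm}

Section~\ref{ss:coeff} derives parts~(ii) and~(iii) from this theorem.
Section~\ref{ss:estimates} proves two bounds, and Section~\ref{ss:conv}
interpolates between them.

\subsection{The coefficients} \label{ss:coeff}

For $A\subseteq\TT_n$, let $e(A)$ be the number of edges in the union of the
paths from the root to the vertices of $A$. Following~\cite{MPR}, define, for
$1\leq i\leq k$,
\begin{equation} \label{eq:M}
X_n^{(j,l)}:=\sum_{\substack{A\subseteq\TT_n\\|A|=j}}\binom{e(A)}{l}p_c^{e(A)},
\qquad
M_n^{(i)}:=\mu^i\sum_{j=1}^i(-1)^{j+1}\sum_{d=j}^i
p_c^d\,r_{j,d}\,X_n^{(j,i-d)} .
\end{equation}

\begin{lem} \label{lem:coeff}
For $1\leq i\leq k$ we have $G_n^{(i)}(p_c^+)=i!\,M_n^{(i)}$.
\end{lem}

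\begin{proof}
Inclusion-exclusion over the marked vertices joined to the root gives the
finite sum
$$G_n(p_c+\ee)=\sum_{\emptyset\neq A\subseteq\TT_n}(-1)^{|A|+1}\,
g(p_c+\ee)^{|A|}\,p_c^{e(A)}(1+\mu\ee)^{e(A)} .$$
The sets of size $j$ contribute
$(-1)^{j+1}\sum_{d=j}^i r_{j,d}\,\mu^{i-d}X_n^{(j,i-d)}$ to the coefficient of
$\ee^i$. Sum over $j$.
\end{proof}

\begin{proof}[Proof of parts (ii) and (iii) of Theorem~\ref{th:main}]
By Theorem~\ref{th:Ck}, the norms of the increments of $G_n$ have an
integrable sum. Hence $G_n$ converges in $C^k[p_c,b]$, almost surely and in
mean, to a random function $G$. Since $G_n(p_c)=0$, Lemma~\ref{lem:identify}
shows that almost surely $g(\TT,\cdot)=G$ on $[p_c,b)$. Thus $g(\TT,\cdot)$ is
$C^k$ from the right at $p_c$, and by Lemma~\ref{lem:coeff},
$$M_n^{(i)}\longrightarrow M^{(i)}:=\frac{g^{(i)}(\TT,p_c^+)}{i!}
\qquad\text{almost surely and in }L^1 .$$
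This proves~(iii), and Taylor's theorem gives the expansion in~(ii).

Differentiating $\E[G_{n+1}\mid\T_n]=G_n$ at $p_c$ shows that $M_n^{(i)}$ is a
martingale. It starts from $r_i$ because $G_0=g$, so $\E M^{(i)}=r_i$.
Finally, $M_n^{(1)}=r_1Z_n/\mu^n$ by~\eqref{eq:M}, so $M^{(1)}=r_1W$.
\end{proof}

\subsection{Small increments and slowly growing derivatives} \label{ss:estimates}

We keep $x$ as a free variable and substitute $x=g(p)$ only at the end. This
lets us take $k+1$ derivatives although $g$ may have only $k$. Fix
$b\in(p_c,1)$, and on the rectangle $Q:=[p_c,b]\times[0,1]$ define
$$D_n(p,x):=F_{n+1}(p,x)-\E\big[F_{n+1}(p,x)\mid\T_n\big].$$
By~\eqref{eq:G},
\begin{equation} \label{eq:increment}
G_{n+1}(p)-G_n(p)=D_n\big(p,g(p)\big).
\end{equation}

\begin{lem} \label{lem:small}
For all $(p,x)\in Q$ we have $\E|D_n(p,x)|\leq(b\sqrt{\mu})^n$.
\end{lem}

\begin{proof}
Given $\T_n$, the probability $F_{n+1}(p,x)$ is a function of the $Z_n$
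independent offspring numbers of the vertices of $\TT_n$. The children of a
vertex $v\in\TT_n$ matter only when the path from the root to $v$ is open, so
changing their number changes $F_{n+1}(p,x)$ by at most $p^n$. Revealing the
offspring numbers one at a time therefore writes $D_n(p,x)$ as a sum of $Z_n$
martingale differences, each bounded by $p^n$. Hence
$\E D_n(p,x)^2\leq p^{2n}\,\E Z_n\leq(b^2\mu)^n$.
\end{proof}

\begin{lem} \label{lem:growth}
For every $\lambda>b\mu$ we have
$\E\norm{D_n}_{C^{k+1}(Q)}\leq C\lambda^{(k+1)n}$.
\end{lem}

\begin{proof}
Put $m=k+1$. Since $\E\norm{D_n}_{C^m}\leq2\,\E\norm{F_{n+1}}_{C^m}$, it
suffices to show that $\E\norm{F_n}_{C^m}\leq C\lambda^{mn}$ for $n\geq1$.

\smallskip\noindent
\underline{Step 1: Derivatives are bounded by moments of the cluster size.}
Fix the tree, and let $S$ be the cluster of the root cut off at depth $n$. Let
$N=N_n(p)$ be the total number of children in $\TT$ of the vertices of $S$ at
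depths less than $n$. Of the $N$ edges leading to these children, say $i$ are
open and $j$ are closed. Let $l\leq N$ be the number of vertices of $S$ at
depth $n$. Summing over the possible values of $S$,
$$1-F_n(p,x)=\sum_S p^i(1-p)^j(1-x)^l ,$$
where $p^i(1-p)^j$ is the probability of $S$. Let
$K:=\max\{1/p_c,\,1/(1-b)\}$. By the Leibniz rule, on $Q$ and for
$1\leq\alpha_1+\alpha_2\leq m$,
$$\Big|\partial_p^{\alpha_1}\partial_x^{\alpha_2}
\big[p^i(1-p)^j(1-x)^l\big]\Big|
\leq\Big(\frac ip+\frac j{1-p}\Big)^{\alpha_1}l^{\alpha_2}\,p^i(1-p)^j
\leq(KN)^m\,p^i(1-p)^j .$$
Sum over $S$, and note that $N_n(p)\leq N_n(b)$ in the monotone coupling.
Since $0\leq F_n\leq1$, we obtain
\begin{equation} \label{eq:cluster}
\norm{F_n}_{C^m(Q)}\leq1+K^m\,\E\big[N_n(b)^m\mid\TT\big].
\end{equation}

\smallskip\noindent
\underline{Step 2: The annealed cluster grows slowly.}
The generation sizes $Y_t$ of the cluster at parameter $b$ form a
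Galton-Watson process. Its offspring variable $\xi$ has mean $b\mu<\lambda$
and a finite $m$th moment. By the law of large numbers in $L^m$, independent
copies of $\xi$ satisfy $\norm{\xi_1+\dots+\xi_y}_{L^m}\leq\lambda y+C$ for
all $y\geq0$. Conditioning on $Y_t$ gives
$\norm{Y_{t+1}}_{L^m}\leq\lambda\norm{Y_t}_{L^m}+C$. As $\lambda>b\mu>1$, it
follows that $\norm{Y_t}_{L^m}\leq C\lambda^t$.

Given $Y_t$, the $Y_t$ vertices of the cluster at depth $t$ have offspring
numbers in $\TT$ that are independent copies of $Z$. By Minkowski's
inequality,
$$\norm{N_n(b)}_{L^m}\leq\norm{Z}_{L^m}\sum_{t<n}\norm{Y_t}_{L^m}
\leq C\lambda^n .$$
Now take expectations in~\eqref{eq:cluster}.
\end{proof}

\subsection{Convergence in $C^k$} \label{ss:conv}

\begin{proof}[Proof of Theorem~\ref{th:Ck}]
Define $\lambda\in(1,\mu)$ by $\lambda^{(k+2)^2+2}=\sqrt{\mu}$, and choose any
$b\in(p_c,\lambda p_c)$. Then $b<1$, $b\mu<\lambda$, and
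$b\sqrt{\mu}<\lambda^{-(k+2)^2-1}$. Apply Lemma~\ref{lem:interp} to $D_n$ with
$\delta=\frac12(b-p_c)\lambda^{-(k+2)n}$ and take expectations. By
Lemmas~\ref{lem:growth} and~\ref{lem:small},
$$\E\norm{D_n}_{C^k(Q)}\leq C\Big(\lambda^{-(k+2)n}\lambda^{(k+1)n}
+\lambda^{(k+2)^2n}(b\sqrt{\mu})^n\Big)\leq C\lambda^{-n}.$$
The function $g$ is $C^k$ on $[p_c,b]$ by Proposition~\ref{pr:annealed}(b). So
\eqref{eq:increment} and the chain rule give
$\norm{G_{n+1}-G_n}_{C^k[p_c,b]}\leq C\norm{D_n}_{C^k(Q)}$.
\end{proof}

\section{Proof of part (i): the supercritical interval} \label{sec:super}

In this section we make no moment assumption. Fix $p\in(p_c,1)$.
Proposition~\ref{pr:annealed}(a) extends $g$ to complex $z$ near $p$, and
$G_n(z):=F_n(z,g(z))$ is holomorphic there.

\begin{lem} \label{lem:variance}
There are $\eta>0$ and an open disc $\Delta$ centered at $p$ such that
$\E|G_n(z)-g(z)|^2\leq\eta$ for all $n\geq0$ and $z\in\Delta$.
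\end{lem}

\begin{proof}
Put $a(z):=1-zg(z)$, so that $\phi(a(z))=1-g(z)$, and let
$\eta:=g(p)(1-g(p))>0$. Then
$$a(p)^2+p^2\eta=a(p)-p(1-p)g(p)<a(p)<1 .$$
Since $\phi$ is strictly increasing and $\phi(a(p))-(1-g(p))^2=\eta$, the
inequality
\begin{equation} \label{eq:trap}
\phi\big(|a(z)|^2+|z|^2\eta\big)-|1-g(z)|^2<\eta
\end{equation}
holds at $z=p$. By continuity it holds on a disc $\Delta$ centered at $p$.

Fix $z\in\Delta$. We show by induction that $G_n(z)$ has mean $g(z)$ and
variance $v_n\leq\eta$. This is clear for $G_0=g$. By~\eqref{eq:rec},
$1-G_{n+1}(z)$ is a product of $Z$ independent copies of $1-zG_n(z)$, with $Z$
independent of the copies. Each factor has mean $a(z)$ and second absolute
moment $|a(z)|^2+|z|^2v_n$. Therefore
$$\E|1-G_{n+1}(z)|^2=\phi\big(|a(z)|^2+|z|^2v_n\big)<\infty,\qquad
\E\big[1-G_{n+1}(z)\big]=\phi(a(z))=1-g(z),$$
and~\eqref{eq:trap} gives $v_{n+1}\leq\eta$.
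\end{proof}

\begin{proof}[Proof of part (i) of Theorem~\ref{th:main}]
Integrate the bound of Lemma~\ref{lem:variance} over $\Delta$ with respect to
area. By Fatou's lemma, almost surely
$$\liminf_{n\to\infty}\int_\Delta|G_n-g|^2<\infty .$$
By the mean value property, a sequence of holomorphic functions bounded in
$L^2(\Delta)$ is locally bounded. Montel's theorem then yields a subsequence
of $(G_n)$ converging locally uniformly on $\Delta$ to a holomorphic function.
By Lemma~\ref{lem:identify}, this function equals $g(\TT,\cdot)$ on
$\Delta\cap(p_c,1)$. Countably many such discs cover $(p_c,1)$.
\end{proof}

\begin{cor} \label{cor:endpoint}
If $Z$ has an exponential moment, then almost surely the restriction of
$g(\TT,\cdot)$ to $[p_c,1)$ extends analytically to a neighborhood of $p_c$.
\end{cor}

\begin{proof}
Repeat the argument at $p=p_c$, using the extension of $g$ from
Proposition~\ref{pr:annealed}(a). Only the choice of $\eta$ changes. The
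series $\phi$ now has radius of convergence greater than $1$, and at $z=p_c$
inequality~\eqref{eq:trap} reads $\phi(1+p_c^2\eta)-1<\eta$. This holds for
small $\eta>0$ because $p_c^2\phi'(1)=p_c<1$. The holomorphic limit vanishes
at $p_c$, as does $g(\TT,\cdot)$.
\end{proof}

\section{Open questions} \label{sec:open}

We showed that the moment condition in Theorem~\ref{th:main} is sharp for the
annealed function among laws of finite variance. Our argument does not give
the quenched converse.

\begin{question}
Suppose $k\geq2$, $\E Z^k<\infty$ and $\E Z^{k+1}=\infty$. Does $g(\TT,\cdot)$
fail to be $C^k$ from the right at $p_c$ for almost every infinite $\TT$?
\end{question}

With $k=1$, the theorem shows that $g(\TT,p)/g(p)\to W$ almost surely as
$p\downarrow p_c$ whenever $\E Z^2<\infty$. This statement still makes sense
for heavier tails, where Lemma~\ref{lem:growth} is no longer available.

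\begin{question}
Does $g(\TT,p)/g(p)\to W$ almost surely as $p\downarrow p_c$, assuming only
that $\E[Z\log^+Z]<\infty$?
\end{question}

\begin{thebibliography}{MPR18}

\bibitem[AN72]{athreya-ney}
K.~B. Athreya and P.~E. Ney.
{\em Branching Processes}. Springer, 1972.

\bibitem[AV23]{AV}
E.~Archer and Q.~Vogel.
Quenched critical percolation on Galton-Watson trees.
arXiv:2312.06485, 2023.

\bibitem[Big92]{biggins}
J.~D. Biggins.
Uniform convergence of martingales in the branching random walk.
{\em Ann. Probab.}, 20:137--151, 1992.

\bibitem[GP18]{GP}
A.~Georgakopoulos and C.~Panagiotis.
Analyticity results in Bernoulli percolation.
arXiv:1811.07404, 2018.

\bibitem[Gri99]{grimmett}
G.~Grimmett.
{\em Percolation}, second edition. Springer, 1999.

\bibitem[Lyo90]{lyons90}
R.~Lyons.
Random walks and percolation on trees.
{\em Ann. Probab.}, 18:931--958, 1990.

\bibitem[Mic18]{michelen}
M.~Michelen.
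Critical percolation and the incipient infinite cluster on Galton-Watson trees.
arXiv:1806.00888, 2018.

\bibitem[MPR17]{MPR-invasion}
M.~Michelen, R.~Pemantle and J.~Rosenberg.
Invasion percolation on Galton-Watson trees.
arXiv:1711.10672, 2017.

\bibitem[MPR18]{MPR}
M.~Michelen, R.~Pemantle and J.~Rosenberg.
Quenched survival of Bernoulli percolation on Galton-Watson trees.
arXiv:1805.03693, 2018.

\bibitem[Nir59]{nirenberg}
L.~Nirenberg.
On elliptic partial differential equations.
{\em Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\end{thebibliography}

\end{document}
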